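\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\ar}{\mathsf{AR}}
\newcommand{\ap}{\mathsf{AP}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\hs}{\widehat{s}}
\newcommand{\hr}{\widehat{r}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hG}{\widehat{G}}

\title{Learning Reserve Prices With and Without Independence:\\ Tight Sample Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

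\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constant factors, the sample complexity of \textsf{Second-Price Auction with Anonymous Reserve} for $[0,1]$-bounded, $[1,H]$-bounded, regular, and monotone hazard rate (MHR) values. For independent bidders, precision $\eps$ and confidence $1-\delta$, the four answers are $\eps^{-2}$, $H\eps^{-2}$, $\eps^{-3}$ and $\eps^{-2}$, each multiplied by $\ln\delta^{-1}$. This closes the logarithmic gaps left by Jin, Lu and Xiao (ITCS 2023). We also settle their open continuous MHR and $\lambda$-regular cases.

We then remove the independence assumption from the regular and MHR settings. Suppose that each value is pairwise independent of all but $d$ of the others, so that $d=n-1$ allows arbitrary correlation among $n$ bidders. The sample complexity becomes $\Theta(\eps^{-2}\ln(d+2)\ln\delta^{-1})$ for MHR marginals. For regular marginals it becomes $\Theta(\eps^{-3}\ln\eps^{-1}\ln\delta^{-1})$ when $d=1$, and $\Theta(d^{-1}\eps^{-(d+2)}\ln\delta^{-1})$ when $d\ge2$.

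One algorithm, which is not told the distribution family, attains all of these bounds.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A revenue-maximizing seller needs the bidders' value distributions, but usually has only their past bids. Cole and Roughgarden \cite{CR14} asked how many samples suffice to learn a $(1-\eps)$-optimal auction for $n$ bidders with confidence $1-\delta$. For \textsf{Myerson Auction} \cite{M81}, Guo, Huang and Zhang \cite{GHZ19} showed that the answer is nearly linear in $n$.

\textsf{Second-Price Auction with Anonymous Reserve} has a single parameter $r$. The item is sold when the highest bid reaches $r$, at the larger of $r$ and the second-highest bid. Jin, Lu and Xiao \cite{JLX23} proved that a nearly optimal $r$ can be learned from a number of samples that does not grow with $n$. Their theorem leaves three questions.
\begin{enumerate}
\item Each upper bound exceeds the known lower bound by a logarithmic factor. Is that factor needed?
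\item For continuous MHR and $\lambda$-regular values, the known bounds are $\Omega(\eps^{-3/2})$ and $\widetilde O(\eps^{-2})$. Which exponent is right? (The MHR gap is still recorded in \cite[Remark~B.2]{MXZ26}.)
\item The regular and MHR bounds assume mutually independent bidders. What happens without this assumption?
\end{enumerate}

We answer all three. Call an instance \emph{$d$-dependent} if each bidder's value is pairwise independent of all but at most $d$ of the other values. Product distributions are $0$-dependent, and every instance is $(n-1)$-dependent. Table~\ref{tbl:result} lists the results.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c||c||c|}
\hline
family & dependence & upper bound of \cite{JLX23} & this paper: $\sN$\\
\hline\hline
$[0,1]$-additive & any & $\eps^{-2}\ln\frac1{\eps\delta}$ & $\eps^{-2}$\\
\hline
$[1,H]$ & any & $H\eps^{-2}\ln\frac H{\eps\delta}$ & $H\eps^{-2}$\\
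\hline
 & $d=0$ & $\eps^{-3}\ln\frac1{\eps\delta}$ \ $(*)$ & $\eps^{-3}$\\
regular & $d=1$ & --- & $\eps^{-3}\ln\eps^{-1}$\\
 & $d\ge2$ & --- & $d^{-1}\eps^{-(d+2)}$\\
\hline
MHR & $d\ge0$ & $\eps^{-2}\ln\frac1{\eps\delta}$ \ $(*)$ & $\eps^{-2}\ln(d+2)$\\
\hline
$\lambda$-regular, $\lambda\in[0,1]$ & $d=0$ & $C_\lambda\,\eps^{-2}\ln\frac1{\eps\delta}$ for $\lambda<1$ \ $(*)$ & $\eps^{-2}/\max\{\eps,1-\lambda\}$\\
$\lambda$-regular, $\lambda\in(0,1)$ & $d\ge1$ & --- & $\eps^{-2}d^{\lambda/(1-\lambda)}$\\
\hline
\end{tabular}
\caption{For $n\ge\max\{2,d+1\}$ bidders, the sample complexity is $\Theta(\sN\ln\delta^{-1})$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The hidden constants are absolute, except in the last row, where they depend on $\lambda$. Entries marked $(*)$ require mutual independence.}
\label{tbl:result}
\end{table}

For independent bidders, the logarithmic factors are unnecessary. The exponent for continuous MHR values is $2$ as soon as there are two bidders, whereas it is $3/2$ for one bidder \cite{HMR18}. The $\lambda$-regular bound is uniform in $\lambda$, and describes the whole transition from $\eps^{-2}$ to $\eps^{-3}$.

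\vspace{.1in}
\noindent{\bf Correlation.}
Under arbitrary correlation, MHR marginals cost only a factor of $\ln n$. Regular marginals behave very differently: for $n\ge3$ the sample complexity is
\[
\Theta\big(n^{-1}\eps^{-(n+1)}\ln\delta^{-1}\big).
\]
So the reserve is still learnable, but each further correlated bidder raises the exponent by one. In both families the relevant parameter is $d$, and a large market with limited dependence is no harder than a market of $d+1$ correlated bidders (or two independent ones, if $d=0$).

\subsection{Comparison with Previous Approaches}

The algorithm of \cite{JLX23} follows the shrink-then-optimize framework of \cite{GHZ19}. It needs a confidence band that is valid at every quantile, and the logarithmic factors come from this band. We instead use the guarded empirical maximization of Dhangwatnotai, Roughgarden and Yan \cite{DRY15}, which ignores reserves that sell too rarely. We run it at many guards, and choose among the outputs by lower confidence bounds on fresh samples. The failure probability is concentrated near three \emph{anchor} guards, so the union bound costs only a constant.

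For a single buyer, Jin, Tang, Wang and Zhang \cite{JTWZ26} recently removed the logarithmic factors by means of a multiplicative DKW inequality. Our Lemma~\ref{lem:tail} is a close relative of that inequality. Their results concern posted prices, which have no second-price term.

The main work lies in the correlated regular setting. The analysis of \cite{JLX23} uses the fact that, under independence, the tail of the second-highest value is at most the square of the tail of the highest. This fails under correlation. We replace it with a differential inequality. Roughly, if moderate reserves are far from optimal, then the second-highest value has a heavy tail, and this in turn makes low reserves profitable. Solving the inequality amounts to drawing a random reserve with CDF proportional to $v^{1/d}$.

Random reserves of this form arise in correlation-robust auction design, in the work of He and Li \cite{HL22} and Zhang \cite{Z21}, where the marginals are known and the goal is worst-case revenue. Our hard instance, in which the losing bidders tie and all low reserves earn the same revenue, is modelled on the worst-case correlation structures of that literature.

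\subsection{Other Related Work}

Feng and Jin \cite{FJ25} extended the bounds of \cite{JLX23}, with the same logarithmic factors, to independent quasi-regular and quasi-MHR bidders. Our upper bounds cover these families too. Pairwise independent bidders were studied from the viewpoint of approximation in \cite{CGLW21,GW24}. Regret minimization for reserve prices was studied in \cite{CGM15}. Chen, Jin, Lu and Zhang \cite{CJLZ25} showed that, in the pricing-query model, a few regular or MHR buyers are harder than one.

\vspace{.1in}
\noindent{\bf Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} gives the algorithm and its distribution-free guarantees. Section~\ref{sec:loss} applies them to each setting, and Section~\ref{sec:lower} proves the matching lower bounds. Section~\ref{sec:conclusion} lists what remains open.

\section{Notation and Preliminaries}
\label{sec:prelim}

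\subsection{Probability}

An \emph{instance} $\cF$ is the distribution of a value vector $s=(s_1,\dots,s_n)\in\mathbb R_{\ge0}^n$. Let $\hs_1\ge\hs_2$ be the two highest values, with $\hs_2=0$ if $n=1$. We work with the tails
\[
S_j(v)=\Pr[s_j\ge v],\qquad M(v)=\textstyle\sum_jS_j(v),\qquad Q_i(v)=\Pr[\hs_i\ge v]\quad(i=1,2).
\]
Note that $S_j\le Q_1\le M$ and $Q_2\le Q_1$.

In the two bounded settings, $\cF$ is supported on $[0,1]^n$ or on $[1,H]^n$ with $H\ge2$. The other settings restrict only the marginals. For $\lambda\in[0,1]$ put $\Lambda_j=(S_j^{-\lambda}-1)/\lambda$, read as $-\ln S_j$ when $\lambda=0$ and as $+\infty$ where $S_j=0$. The instance is \emph{$\lambda$-regular} if every $\Lambda_j$ is convex on $[0,\infty)$. This allows an atom at the top of each support. The case $\lambda=1$ is \emph{regularity} (monotone virtual values), and $\lambda=0$ is the \emph{continuous MHR} condition. Since $\Lambda_j(0)=0$, convexity gives
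\begin{equation}
\label{eq:star}
\Lambda_j(r)\ge(r/v)\,\Lambda_j(v)\qquad(0<v\le r).
\end{equation}
Our upper bounds use only \eqref{eq:star}, which for $\lambda=1$ and $\lambda=0$ defines the quasi-regular and quasi-MHR families \cite{FJ25}. Increasing $\lambda$ composes $\Lambda_j$ with an increasing convex function that fixes $0$. It therefore preserves both convexity and \eqref{eq:star}.

A \emph{discrete MHR} marginal is supported on the positive multiples of some $\rho>0$, with $-\ln S_j(k\rho)$ convex in the integer $k\ge0$. The MHR setting allows both kinds of marginals. Both satisfy
\begin{equation}
\label{eq:mhr}
S_j(r)\le S_j(v)^{r/(2v)}\qquad(0<v\le r).
\end{equation}
In the discrete case this is trivial for $v\le\rho$. For $v>\rho$, round $v$ and $r$ up to the grid, which at most doubles $v$.

\begin{fact}[Bernstein \cite{BLM13}; DKW \cite{M90}]
\label{fact:conc}
Let $\overline X$ be the mean of $m$ independent copies of $X$. Let $t>0$ and $u=t/m$. Each of the following holds with probability at least $1-2e^{-t}$.
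\begin{enumerate}
\item If $|X|\le b$, then $|\overline X-\E X|\le\sqrt{2u\E X^2}+bu$. When $X\in[0,1]$ and $b=1$, this implies $\big|\sqrt{\overline X}-\sqrt{\E X}\big|\le2\sqrt u$.
\item The empirical tail of $X$ is within $\sqrt{u/2}$ of the true tail at every point.
\end{enumerate}
\end{fact}

\subsection{Anonymous Reserve}

The expected revenue of a reserve $r$ is \cite{CGM15}
\[
\ar(r)=rQ_1(r)+\int_r^\infty Q_2(x)\dd x .
\]
Write $\ar^*=\sup_r\ar(r)$. Under correlation the integral may diverge, so we work with the \emph{gain} over the zero reserve:
\[
g_r(s)=r\cdot\one[\hs_1\ge r]-\min\{\hs_2,r\},\qquad G(r)=\E g_r(s)=rQ_1(r)-\int_0^rQ_2(x)\dd x .
\]
Then $\ar(r)=\ar(0)+G(r)$. The functions $rQ_1(r)$ and $G(r)$ are upper semicontinuous, so they attain their maxima on compact sets.

Let $\ap=\sup_rrQ_1(r)$ be the optimal anonymous-pricing revenue. By \eqref{eq:star} and \eqref{eq:mhr}, it is finite in all our settings, and we exclude the trivial case $\ap=0$. Clearly $\sup G\le\ap\le\ar^*$. The \emph{loss} of a reserve is
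\[
\ell(r)=\sup G-G(r).
\]
Thus $\ell(r)\le\eps\cdot\ap$ implies $\ar(r)\ge(1-\eps)\ar^*$, and it remains a meaningful guarantee when $\ar^*=\infty$.

\section{Empirical Algorithm}
\label{sec:alg}

The algorithm uses two batches of $m$ samples. Put
\[
L=\ln(50/\delta),\qquad\tau=L/m,\qquad\beta=10^8\tau .
\]
We have not optimized constants. We assume $\beta\le10^{-6}$, which the hypothesis of Theorem~\ref{thm:upper} ensures. Define
\[
a_0=\beta^{1/3},\qquad a_1=\beta^{1/3}(\ln\beta^{-1})^{-2/3},\qquad a_d=\beta^{d/(d+2)}\quad(d\ge2).
\]
All of these lie in $[\beta,1/16]$. Let $\hQ_i$ and $\hG$ be the empirical versions of $Q_i$ and $G$ on the first batch.

\begin{algorithm}[ht]
\caption{Guard and Validate}
\label{alg:main}
\textbf{Input:} two batches of $m$ samples; $\delta$; a dependence bound $d$ (by default $n-1$)
\begin{algorithmic}[1]
\ForAll{\emph{anchors} $a\in\{\beta,a_0,a_d\}$ and integers $i\ge0$ with $2^ia\le1$}
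\State Let the \emph{candidate} $r_{a,i}$ maximize $\hG(r)$ subject to $\hQ_1(r)\ge2^ia$
\State Let $\overline g$ and $\overline\sigma^2$ be the means of $g_{r_{a,i}}$ and $g_{r_{a,i}}^2$ on the second batch
\State Give the candidate the score $\overline g-2\overline\sigma\sqrt u-4r_{a,i}u$, where $u=(L+i)/m$
\EndFor
\State \Return a candidate $\hr$ with the highest score
\end{algorithmic}
\end{algorithm}

The algorithm reads only the two highest values of each sample. Line~2 need only examine the sampled highest values, because $g_r(s)$ is non-decreasing in $r\le\hs_1$.

\begin{theorem}
\label{thm:upper}
Let $\eps\le10^{-3}$ and $\delta\le1/8$. For each row of Table~\ref{tbl:result} and every $n\ge1$, a batch size $m=O(\sN\ln\delta^{-1})$ suffices for the following. With confidence $1-\delta$, the output of Algorithm~\ref{alg:main} satisfies
\begin{enumerate}
\item $\ar(\hr)\ge\ar^*-\eps$ in the $[0,1]$-bounded setting;
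\item $\ell(\hr)\le\eps\cdot\ap$, and hence $\ar(\hr)\ge(1-\eps)\ar^*$, in every other setting.
\end{enumerate}
The input $d$ matters only in the two regular rows with $d\ge1$. All other rows hold for any value of this input.
\end{theorem}

The hypothesis on $m$ says that $\beta\le c/\sN$ for a constant $c>0$ of our choice. The algorithm commutes with scaling of the values, so we may normalize $\ap$.

\vspace{.1in}
\noindent{\bf Analysis via Anchors.}
The next two lemmas control the two batches. They are proved in Appendix~\ref{app:missing}.

\begin{lemma}
\label{lem:uniform}
Suppose $\ap\le1$ and $0<h\le1/\tau$. With probability at least $1-13e^{-L}$, every $r\le h$ satisfies $|\hG(r)-G(r)|\le150\sqrt{h\tau}$.
\end{lemma}

\begin{lemma}
\label{lem:validate}
Suppose $\ap\le1$. With probability at least $1-19e^{-L}$, every candidate with $(i+1)\tau r_{a,i}\le1$ satisfies $G(\hr)\ge G(r_{a,i})-24\sqrt{(i+1)\tau r_{a,i}}$.
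\end{lemma}

Together they give two guarantees that hold for every joint distribution.

\begin{lemma}
\label{lem:oracle}
Suppose $\ap\le1$. Fix an anchor $a$ and a reserve $v$ with $Q_1(v)\ge2a$. Each of the following holds with confidence $1-\delta$.
\begin{enumerate}
\item $G(\hr)\ge G(v)-\sqrt{\beta/a}\cdot\big(a/Q_1(v)\big)^{1/4}$.
\item $G(\hr)\ge G(v)-\sqrt{\beta h}$, for any fixed $h>0$ such that every $r>h$ has $Q_1(r)=0$ or $G(r)<G(v)-\frac1{20}\sqrt{\beta/a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$ with $q=2^ia\le Q_1(v)/2$. We have $Q_1(2/q)\le q/2$ and $\tau\le10^{-8}q$. By Fact~\ref{fact:conc}, with probability $1-4e^{-L}$ we get $\hQ_1(2/q)<q\le\hQ_1(v)$. Then $v$ is feasible in Line~2, and both $v$ and $r_{a,i}$ are below $2/q$. Lemma~\ref{lem:uniform} on $[0,2/q]$ gives
\begin{equation}
\label{eq:crude}
G(r_{a,i})\ge G(v)-425\sqrt{\tau/q}.
\end{equation}

For Part~1, take the largest such $i$, so that $2^{-i}<4a/Q_1(v)$. Lemma~\ref{lem:validate} applies because $(i+1)\tau\cdot2/q\le2\tau/a\le1$. Using $\sqrt{i+1}\le1.3\cdot2^{i/4}$,
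\[
G(v)-G(\hr)\le\big(425+34\sqrt{i+1}\big)\,2^{-i/2}\sqrt{\tau/a}\le10^3\sqrt{\tau/a}\cdot\big(a/Q_1(v)\big)^{1/4}.
\]

For Part~2, take $i=0$. The error in \eqref{eq:crude} is below $\frac1{20}\sqrt{\beta/a}$, and $Q_1(r_{a,0})>0$ almost surely. So both $r_{a,0}$ and $v$ are at most $h'=\min\{h,2/a\}$. Apply Lemma~\ref{lem:uniform} again, on $[0,h']$, and then Lemma~\ref{lem:validate}. This gives $G(v)-G(\hr)\le324\sqrt{h'\tau}\le\sqrt{\beta h}$.

In either part the failure probability is at most $(4+2\cdot13+19)e^{-L}<\delta$.
\end{proof}

\begin{corollary}
\label{cor:margin}
Suppose $\ap=1$, and that $rQ_1(r)\le1-\gamma$ for all $r>h$. If some anchor $a$ satisfies $a\le1/(2h)$ and $\frac1{20}\sqrt{\beta/a}<\gamma$, then $\ell(\hr)\le\sqrt{\beta h}$ with confidence $1-\delta$.
\end{corollary}

\begin{proof}
Some $p\le h$ has $pQ_1(p)=1$. For $r\ge p$ we have $G(p)-G(r)\ge1-rQ_1(r)\ge0$. Hence a maximizer $v$ of $G$ on $[0,p]$ is optimal, and it beats every $r>h$ by at least $\gamma$. Also $Q_1(v)\ge1/p\ge2a$. Apply Part~2 of Lemma~\ref{lem:oracle}.
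\end{proof}

\section{Revenue Loss}
\label{sec:loss}

We now prove Theorem~\ref{thm:upper}. Outside the $[0,1]$-bounded setting we normalize $\ap=1$, and the goal is $\ell(\hr)\le\eps$.

\subsection{Bounded Settings}

In the $[0,1]$-bounded setting, $\ap\le1$. Let $v$ maximize $G$ subject to $Q_1(v)\ge2\beta$, so that $G(v)\ge G(0)=0$. Any reserve with $Q_1(r)<2\beta$ has $G(r)\le2\beta$, and hence $\ell(v)\le2\beta$. Part~2 of Lemma~\ref{lem:oracle}, with $a=\beta$ and $h=1$, gives $\ell(\hr)\le2\beta+\sqrt\beta\le\eps$.

In the $[1,H]$-bounded setting, $\ap\ge1$ before normalization, so the values remain at most $H$ afterwards. Corollary~\ref{cor:margin}, with $a=\beta$, $h=H$ and $\gamma=1$, gives $\ell(\hr)\le\sqrt{\beta H}\le\eps$.

\subsection{Regular Setting}

Dependence enters our upper bounds only through the following lemma. Its case $d=0$ is the second-moment bound used in \cite{CGLW21}.

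\begin{lemma}[Order Statistics]
\label{lem:order}
In a $d$-dependent instance, whenever $M(v)>0$,
\[
Q_1(v)+d\,Q_2(v)\ge\Big(\frac1{M(v)}+\frac1{d+1}\Big)^{-1}.
\]
In particular, $1/Q_1(v)\le1+(d+1)/M(v)$.
\end{lemma}

\begin{proof}
Write $D=d+1$ and $M=M(v)$. Let $Z$ count the values that are at least $v$. Each counted bidder forms an independent pair with at least $Z-D$ other counted bidders. Summing over ordered independent pairs gives $\E[Z(Z-D)_+]\le M^2$. Since
\[
Z^2=\min\{Z,D\}\cdot\big(Z+Z(Z-D)_+/D\big),
\]
Cauchy--Schwarz yields $M^2\le\E[\min\{Z,D\}]\cdot(M+M^2/D)$. Finally, $\min\{Z,D\}\le\one[Z\ge1]+d\cdot\one[Z\ge2]$. The last claim follows from $Q_2\le Q_1$.
\end{proof}

Let $a=a_d$ and $\eta=\sqrt{\beta/a}$. Explicitly:
\begin{itemize}
\item for $d=0$, we have $\eta=\beta^{1/3}=a$;
\item for $d=1$, we have $\eta=(\beta\ln\beta^{-1})^{1/3}\ge a\ln a^{-1}$;
\item for $d\ge2$, we have $\eta=\beta^{1/(d+2)}$ and $a=\eta^d$.
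\end{itemize}
Put $B=17\eta$ if $d\le1$, and $B=\eta\big((72/d)^{1/d}+5/d\big)$ if $d\ge2$. For large $d$, an extra constant factor in $B$ would cost a factor exponential in $d$ in the sample size. We therefore bound the approximation error and the estimation error together.

\begin{lemma}
\label{lem:regular}
Let the instance be regular and $d$-dependent, with $\ap=1$. If $d\ge2$, assume $\eta\le1/40$. For every $\xi>0$ there is a reserve $v$ with $Q_1(v)\ge2a$ and
\[
\ell(v)+\eta\big(a/Q_1(v)\big)^{1/4}\le B+\xi .
\]
\end{lemma}

\begin{proof}
Take an interval $[0,x_0]$ on which $G$ comes within $\xi$ of its supremum, and let $r$ be the smallest maximizer of $G$ there. If $Q_1(r)\ge8a$, then $v=r$ works, since $8^{-1/4}<2/3$ and $B\ge2\eta/3$.

Otherwise $r>0$, so $G(r)>0$ and $0<rQ_1(r)\le1$. Rescale the values so that $rQ_1(r)=1$. For $v\le r$ define
\[
I(v)=\int_v^rQ_2(x)\dd x,\qquad\Delta(v)=G(r)-G(v)=1-vQ_1(v)-I(v)\ge0 .
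\]
The rescaling only enlarges these differences. So it suffices to find $v\le r$ with $Q_1(v)\ge2a$ and $\Delta(v)+\eta(a/Q_1(v))^{1/4}\le B$. Put $V=1/(8a)$, and note that $2\le V<r$.

\vspace{.1in}
\noindent{\bf Tail bounds.}
Let $\alpha_j=S_j(r)/M(r)$ and $\alpha=\max_j\alpha_j$, and put $b=\alpha+1/(d+1)\le2$. Since $rM(r)\ge1$, we have $\alpha_j\le rS_j(r)$. Then \eqref{eq:star} gives the triangular bound $S_j(v)\ge\alpha_j/(v+\alpha_j)$ for $0<v\le r$ (cf.\ \cite{AHNPY19}). As $\sum_j\alpha_j=1$, it follows that $M(v)\ge1/(v+\alpha)$. With Lemma~\ref{lem:order},
\begin{equation}
\label{eq:tails}
Q_1(v)\ge\frac\alpha{v+\alpha},\qquad Q_1(v)+d\,Q_2(v)\ge\frac1{v+b},\qquad\frac1{Q_1(v)}\le(d+1)(v+2).
\end{equation}

\noindent{\bf The case $d=0$.}
Take $v=V$. Then $Q_1(V)\ge1/(V+2)\ge4a$ and $\Delta(V)\le2/(V+2)\le16\eta$, as required.

\vspace{.1in}
\noindent{\bf A random reserve for $d\ge1$.}
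The middle inequality of \eqref{eq:tails} gives
\[
d\cdot vQ_2(v)\ge\frac v{v+b}-vQ_1(v)\ge\Delta(v)+I(v)-\frac bv .
\]
The function $I$ is Lipschitz, with $I'=-Q_2$ almost everywhere. Therefore, almost everywhere,
\[
\big(v^{1/d}I(v)\big)'=\tfrac1d\,v^{1/d-1}\big(I(v)-d\cdot vQ_2(v)\big)\le\tfrac1d\,v^{1/d-1}\big(b/v-\Delta(v)\big).
\]
For $x\in[b,r]$ let $X_x=\max\{b,\,xU^d\}$, where $U$ is uniform on $[0,1]$. Its CDF on $[b,x]$ is $(v/x)^{1/d}$. By the first inequality of \eqref{eq:tails} and $b\ge\alpha$,
\[
I(b)+\Delta(b)=1-bQ_1(b)\le1-\alpha/2 .
\]
Integrating the differential inequality over $[b,x]$ now gives
\begin{equation}
\label{eq:average}
I(x)+\E\Delta(X_x)\le x^{-1/d}\Big(b^{1/d}\Big(1-\frac\alpha2\Big)+\frac bd\int_b^xv^{1/d-2}\dd v\Big).
\end{equation}

\noindent{\bf The case $d=1$.}
The quantity $b(1+\ln(V/b))$ increases with $b\le V$. So \eqref{eq:average} at $x=V$ gives
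\[
\E\Delta(X_V)\le\tfrac2V\big(1+\ln(V/2)\big)\le16a\ln a^{-1}\le16\eta .
\]
Hence some $v\le V$ has $\Delta(v)\le16\eta$. By \eqref{eq:tails}, it has $Q_1(v)\ge1/(4V)=2a$.

\vspace{.1in}
\noindent{\bf The case $d\ge2$.}
The bracket in \eqref{eq:average} is at most $b^{1/d}\big(1-\frac\alpha2+\frac1{d-1}\big)$. The $d$-th power of this is at most
\[
(\alpha+1/d)\,e^{-d\alpha/2}\,e^2\le2e^{3/2}/d\le9/d,
\]
because $(y+1)e^{-y/2}\le2e^{-1/2}$ for all $y$. Hence
\begin{equation}
\label{eq:key}
I(x)+\E\Delta(X_x)\le\big(9/(dx)\big)^{1/d}\qquad(b\le x\le r).
\end{equation}

We claim that every $v\in[b,V]$ with $\Delta(v)\le1/4$ satisfies
\begin{equation}
\label{eq:quantile}
1/Q_1(v)\le\max\{4v,\,2^{d+4}\}.
\end{equation}
If $I(v)\le1/2$, then $vQ_1(v)\ge1/4$. If $I(v)>1/2$, then \eqref{eq:key} gives $v<9\cdot2^d/d$, and \eqref{eq:tails} gives $1/Q_1(v)\le(d+1)(v+2)\le2^{d+4}$. This proves the claim.

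Put $\pi(v)=\eta\big(a\cdot\max\{4v,2^{d+4}\}\big)^{1/4}$. Since $4b\le2^{d+4}$, $4aV\le1$ and $2\eta\le1/16$,
\[
\E\pi(X_V)\le\eta\big(\E U^{d/4}+2(2\eta)^{d/4}\big)\le\eta\Big(\frac4{d+4}+2^{1-d}\Big)\le\frac{5\eta}d .
\]
By \eqref{eq:key}, $\E\Delta(X_V)\le(72a/d)^{1/d}=\eta(72/d)^{1/d}$. So some $v\in[b,V]$ has
\[
\Delta(v)+\pi(v)\le B\le8.5\,\eta\le1/4 .
\]
For this $v$, inequality \eqref{eq:quantile} gives $\eta(a/Q_1(v))^{1/4}\le\pi(v)$. It also gives $a/Q_1(v)\le\max\{1/2,\,16(2\eta)^d\}=1/2$.
\end{proof}

Combine Lemma~\ref{lem:regular} with Part~1 of Lemma~\ref{lem:oracle}, and let $\xi\to0$. We get $\ell(\hr)\le B$ with confidence $1-\delta$. For $d\le1$, the assumption $\beta\le c/\sN$ gives $B\le\eps$.

For $d\ge2$ the assumption reads $\beta\le cd\eps^{d+2}$, so $\eta\le d^{1/(d+2)}\eps\le1/40$. Put $C=72e^8$. Since $(72/d)^{1/d}\ge2/3$, we have $B\le\eta(72/d)^{1/d}(1+8/d)\le\eta(C/d)^{1/d}$. Hence
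\[
B^{d+2}\le\beta(C/d)^{1+2/d}\le C^2\beta/d\le\eps^{d+2}
\]
once $c\le C^{-2}$. This proves the three regular rows.

\subsection{MHR Setting}
\label{subsec:mhr}

The normalization gives $S_j(2)\le Q_1(2)\le1/2$. Lemma~\ref{lem:order} then gives $M(2)\le d+1$. For $r\ge4$, inequality \eqref{eq:mhr} yields $S_j(r)\le S_j(2)^{r/4}\le2^{1-r/4}S_j(2)$. Therefore
\[
rQ_1(r)\le rM(r)\le2(d+1)\,r\,2^{-r/4}.
\]
This is at most $1/2$ for all $r>h$, where $h=O(\ln(d+2))$. Corollary~\ref{cor:margin}, with $a=\beta$ and $\gamma=1/2$, gives $\ell(\hr)\le\sqrt{\beta h}\le\eps$.

\subsection{\texorpdfstring{$\lambda$}{Lambda}-Regular Setting}

\noindent{\bf Dependent bidders.}
Fix $\lambda\in(0,1)$. As above, $S_j(2)\le1/2$ and $M(2)\le d+1$. For $r\ge2$, inequality \eqref{eq:star} gives
\[
S_j(r)^{-\lambda}\ge\tfrac r2\,(1-2^{-\lambda})\,S_j(2)^{-\lambda}.
\]
Summing the resulting bounds on $S_j(r)$ gives $rQ_1(r)=O_\lambda\big((d+1)r^{1-1/\lambda}\big)$. So Corollary~\ref{cor:margin} applies with $a=\beta$, $\gamma=1/2$ and $h=O_\lambda(d^{\lambda/(1-\lambda)})$. This proves the last row.

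\vspace{.1in}
\noindent{\bf Pairwise independent bidders.}
Let $d=0$ and $\theta=1-\lambda$. Since the families are nested, we may assume $\lambda\ge1/2$. If $\theta\le\eps$, the regular bound applies. So assume $\theta>\eps$, which means $\beta\le c\theta\eps^2\le c\theta^3$.

Let $h=1000/\theta$, and consider $r>h$ with $q=Q_1(r)>0$. Then $S_j(r)\le q\le\theta/1000$. By \eqref{eq:star},
\[
S_j(r/2)\ge S_j(r)\Big(\frac2{1+q^\lambda}\Big)^{1/\lambda},\qquad\text{so}\qquad M(r/2)\ge q\Big(\frac2{1+q^\lambda}\Big)^{1/\lambda}.
\]
Lemma~\ref{lem:order} gives $r/2\le1/Q_1(r/2)\le1+1/M(r/2)$. Multiply by $2q$, and use $q^\lambda\le1000^{-1/2}\theta^{1-\theta}\le\theta/20$:
\[
rq\le2q+2^{-\theta/\lambda}(1+q^\lambda)^{1/\lambda}\le\frac\theta{500}+e^{-\theta/2}\le1-\frac\theta4 .
\]
For small $c$, the anchor $a_0=\beta^{1/3}\le c^{1/3}\theta$ meets the conditions of Corollary~\ref{cor:margin} with $\gamma=\theta/4$. Hence $\ell(\hr)\le\sqrt{1000\beta/\theta}\le\eps$. This completes the proof of Theorem~\ref{thm:upper}.

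\section{Lower Bounds}
\label{sec:lower}

\begin{theorem}
\label{thm:lower}
Let $\eps\le10^{-3}$, $\delta\le1/8$ and $n\ge\max\{2,d+1\}$. Fix a row of Table~\ref{tbl:result}. Suppose that a possibly randomized algorithm, which sees all $n$ values of each sample, achieves $\ar(\hr)\ge(1-\eps)\ar^*$ with confidence $1-\delta$ on every instance of that row ($\ar(\hr)\ge\ar^*-\eps$ in the first row). Then it needs $\Omega(\sN\ln\delta^{-1})$ samples. Outside the bounded settings, this holds even when every marginal has a density.
\end{theorem}

Call two instances \emph{separated} if, for some $\eps'>\eps$, every reserve loses at least an $\eps'$-fraction of the optimal revenue in one of them. Write $\chi^2(P\|P')=\int(\mathrm dP-\mathrm dP')^2/\mathrm dP'$.

\begin{fact}
\label{fact:twopoint}
An algorithm that succeeds on two separated instances $\cF$ and $\tF$ needs at least $\ln(1/(4\delta))/\chi^2(\cF\|\tF)$ samples.
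\end{fact}

\begin{proof}
With $m$ samples, the algorithm yields a test between the two instances whose error probabilities sum to at most $2\delta$. By the Bretagnolle--Huber inequality \cite[Chapter~2]{T09}, this sum is at least $\frac12e^{-m\,\mathrm{KL}(\cF\|\tF)}$. Also $\mathrm{KL}\le\chi^2$.
\end{proof}

The bounded settings follow from the standard example (cf.\ \cite{HMR18}). One bidder has value $H$ with probability $(1\pm2\eps)/H$, and all other values equal $1$. The two instances are separated at the reserve $1$, and $\chi^2=O(\eps^2/H)$. For the additive setting, take $H=2$, replace $2\eps$ by $4\eps$, and halve all values.

In the constructions below, we pad to $n$ bidders with bidders of value zero. A marginal may have one atom, at the top of its support, in the same place in both instances. To obtain densities, add independent noise, uniform on $[0,\gamma]$, to every value that lands on such an atom. This does not increase $\chi^2$ or $d$. For small $\gamma$ it preserves convexity of $\Lambda_j$, because the new piece is convex with slope at least $1/\gamma$. The new revenue $\ar_\gamma$ satisfies $\ar(r)\le\ar_\gamma(r)\le\ar((r-\gamma)_+)+\gamma$, so separation also survives for small $\gamma$.

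For $\lambda<1$ we use the $\lambda$-regular tail $S(v)=(1+\lambda v)^{-1/\lambda}$, read as $e^{-v}$ when $\lambda=0$. Its density is $f(v)=S(v)/(1+\lambda v)$, and $S(v)\le1/(1+v)$.

\subsection{Two Independent Bidders}
\label{subsec:two}

Let $\theta=1-\lambda$. Since the families are nested, it suffices to prove the bound $\Omega(\theta^{-1}\eps^{-2}\ln\delta^{-1})$ when $\theta\ge\sigma:=200\eps$. This covers all rows with $d=0$. The idea is to let a weak bidder create a second peak in the revenue of a strong bidder.

Put $T_1=1/(2\theta)$, $T_2=3/(4\theta)$ and $R(v)=vS(v)\le1$. Since $\theta\ln\theta^{-1}\le1-\theta$, we have $f\ge f(1/\theta)\ge\theta^2/e$ on $[0,1/\theta]$. Hence $R'(v)=(1-\theta v)f(v)\ge\theta^2/(4e)$ on $[0,T_2]$, and
\[
R(T_2)-R(T_1)\ge\theta/(16e)>4\eps .
\]

Let $Y_1,Y_2$ be independent with tail $S$. In the instance $\cF$, the strong bidder has value $\min\{Y_1,T_2\}$ and the weak bidder has value $\min\{\kappa Y_2,T_1\}$. The quantity $A(\kappa)=\max_{r\le T_1}\ar(r)$ is continuous in $\kappa>0$. It tends to $R(T_1)$ as $\kappa\to0$. As $\kappa\to\infty$ it tends to $T_1$, and $T_1>T_2/(1+T_2)\ge R(T_2)$. So we may fix $\kappa$ with $A(\kappa)=R(T_2)-2\eps$. Since $\ar=R$ on $(T_1,T_2]$, every reserve $r\le T_1$ loses at least $2\eps$ in $\cF$.

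In the instance $\tF$, the strong bidder's tail on $[T_1,T_2]$ is changed to $S(v+\sigma(v-T_1))$. Then $\Lambda_1(v)=v+\sigma(v-T_1)_+$ on $[0,T_2]$, which is convex. The revenue of each reserve $r\le T_1$ is unchanged. For $r\in(T_1,T_2]$ we have $r+\sigma(r-T_1)\le1/\theta$, so
\[
R(T_2)-rS\big(r+\sigma(r-T_1)\big)\ge\frac{\theta^2}{4e}(T_2-r)+\frac{\theta\sigma}{2e}(r-T_1)\ge\frac\sigma{16e}>4\eps .
\]
Thus every reserve $r>T_1$ loses at least $2\eps$ in $\tF$. Both optimal revenues are at most $1$, so the instances are separated.

The likelihood ratio equals $1$ unless the strong value is at least $T_1$, an event of probability at most $2\theta$. Beyond $T_1$, both $|(\ln f)'|$ and $|(\ln S)'|$ are at most $4\theta$, and the argument is shifted by at most $\sigma/(4\theta)$. So the ratio lies in $[e^{-\sigma},e^\sigma]$, and $\chi^2(\tF\|\cF)=O(\theta\eps^2)$. Fact~\ref{fact:twopoint} gives the bound.

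\subsection{Correlated Regular Bidders}

Let $d\ge1$. We use $D=d+1$ active bidders, so any joint law is $d$-dependent. We draw a pair $\hs_1\ge\hs_2$, give $\hs_1$ to a uniformly random active bidder, and give $\hs_2$ to the other $d$. Each marginal tail is then $(Q_1+dQ_2)/D$. Define
\[
P_i(v)=D\int_0^1\frac{u^d}{(1+vu^d)^i}\dd u\quad(i=1,2),\qquad\zeta(v)=\int_0^1\frac{\mathrm du}{1+vu^d}.
\]
Then $P_1\ge P_2$ are decreasing, with $P_i(0)=1$, and
\begin{equation}
\label{eq:identities}
P_1(v)+dP_2(v)=\frac D{1+v},\qquad\big(vP_1(v)\big)'=P_2(v),\qquad vP_1(v)=D\big(1-\zeta(v)\big).
\end{equation}
The first identity comes from differentiating $u^{d+1}/(1+vu^d)$ in $u$. The other two are immediate.

Let $z=8^{1/d}\eps\le0.008$, and define $T$ by $\zeta(T)=z$. Then $T\ge1$, and
\[
z\ge\int_0^{T^{-1/d}}(1-Tu^d)\dd u=\frac d{d+1}\,T^{-1/d},\qquad\text{so}\qquad T\ge\frac{z^{-d}}e=\frac{\eps^{-d}}{8e}.
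\]
In particular $T\ge45$. For $d=1$ we have $zT=\ln(1+T)$, which gives the stronger bound $T=\Omega(\eps^{-1}\ln\eps^{-1})$. In all cases $zT\ge2d$. Put
\[
q=P_1(T)=\frac{D(1-z)}T,\qquad T_+=\frac T{1-z}-1,\qquad K=\frac{3T}4 .
\]
Then $D/(1+T_+)=q$ and $T<T_+\le(1+2z)T$. By \eqref{eq:identities}, $P_2(T)\le Dz/(dT)\le q/(50d)$.

\vspace{.1in}
\noindent{\bf The first instance.}
On $[0,T]$ let $Q_i=P_i$. On $[T,T_+]$ let
\[
Q_1(v)=q,\qquad Q_2(v)=\frac1d\Big(\frac D{1+v}-q\Big).
\]
Both tails vanish beyond $T_+$. They are non-increasing and satisfy $Q_1\ge Q_2$. Each marginal tail is $1/(1+v)$ truncated at $T_+$, which is regular.

By \eqref{eq:identities}, all reserves $r\le T$ earn the same revenue
\[
A=Tq+\int_T^{T_+}Q_2(x)\dd x\ge D(1-z).
\]
The optimal revenue is $\ar(T_+)=T_+q\le D$. Since $(T_+-T)q\ge D(z-1/T)\ge Dz\big(1-\frac1{2d}\big)$,
\[
\ar(T_+)-A\ge(T_+-T)\big(q-P_2(T)\big)\ge Dz\Big(1-\frac1{2d}\Big)^2\ge4^{-1/d}Dz=2^{1/d}\eps D .
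\]
So every reserve $r\le T$ loses at least a $2^{1/d}\eps$-fraction of the optimum.

\vspace{.1in}
\noindent{\bf The second instance.}
Let $\sigma=15z\le0.12$. On $[0,T_+]$, keep $Q_2$ and replace $Q_1$ by $Q_1-\Gamma$, where
\[
\Gamma(v)=\frac D{1+v}-\frac D{1+v+\sigma(v-K)_+}.
\]
The reciprocal of each marginal tail is now $1+v+\sigma(v-K)_+$, so the marginals are regular. For $v\in(K,T_+]$ put $y=(v-K)/(1+v)\le1/3$. Then
\[
\Gamma(v)=\frac D{1+v}\cdot\frac{\sigma y}{1+\sigma y},\qquad\Gamma'(v)=\frac D{(1+v)^2}\Big(\frac{1+\sigma}{(1+\sigma y)^2}-1\Big)\in\Big[0,\frac{2D\sigma}{T^2}\Big].
\]
It follows that $\Gamma(T_+)\le D\sigma/T$ and $T\,\Gamma(T)\ge D\sigma/5=3Dz$. So every reserve $r>T$ now earns at most $D(1-3z)$. The zero reserve still earns $A\ge D(1-z)$, and the optimum is at most $D$. Hence the two instances are separated.

\vspace{.1in}
\noindent{\bf Coupling and divergence.}
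It remains to specify the joint laws of $(\hs_1,\hs_2)$. Start from the monotone coupling of the tails $Q_1,Q_2$ of the first instance. Since $v^2P_2(v)$ is increasing, $Q_2(K)\le\frac{16}9P_2(T)\le q/10$. So $\hs_1=T_+$ whenever $\hs_2\ge K$.

Let $\nu$ be the sub-probability law of $\hs_1$ on the event $\mathcal E=\{\hs_2<K\le\hs_1\}$. It consists of two parts:
\begin{itemize}
\item the density $-P_1'(v)=(P_1(v)-P_2(v))/v\ge0.9q/T\ge D/(2T^2)$ on $[K,T]$;
\item an atom of mass $q-Q_2(K)\ge0.9q$ at $T_+$.
\end{itemize}
Obtain $\widetilde\nu$ from $\nu$ by adding the density $\Gamma'$ on $[K,T_+]$ and removing mass $\Gamma(T_+)$ from the atom. The total mass is unchanged, and the atom keeps mass at least $D/(2T)$.

On $\mathcal E$, redraw $\hs_1$ independently of $\hs_2$. Use the normalization of $\nu$ to get $\cF$, and that of $\widetilde\nu$ to get $\tF$. Both instances have $\hs_1\ge\hs_2$ and the prescribed tails. By data processing, and splitting into $[K,T]$, $(T,T_+)$ and the atom,
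\[
\chi^2(\cF\|\tF)\le\chi^2(\nu\|\widetilde\nu)\le\frac T4\cdot\frac{(2D\sigma/T^2)^2}{D/(2T^2)}+2zT\cdot\frac{2D\sigma}{T^2}+\frac{(D\sigma/T)^2}{D/(2T)}=O\Big(\frac{D\eps^2}T\Big).
\]
Fact~\ref{fact:twopoint} gives the lower bound $\Omega(TD^{-1}\eps^{-2}\ln\delta^{-1})$. Our estimates of $T$ turn this into the regular rows with $d=1$ and $d\ge2$.

\subsection{Correlated MHR and \texorpdfstring{$\lambda$}{lambda}-Regular Bidders}

Fix $\lambda\in[0,1)$, and again use $D=d+1$ active bidders. Section~\ref{subsec:two} covers any $D$ below a constant depending on $\lambda$, so assume that $D$ is large. Let $\mu=1/(1-\lambda)$ be the mean of $f$. Put
\[
T=\tfrac16\ln D\ \ \text{if }\lambda=0,\qquad T=c_\lambda D^{\lambda/(1-\lambda)}\ \ \text{if }\lambda>0,\qquad p=100\mu/T .
\]
For a small $c_\lambda>0$ and all large $D$,
\begin{equation}
\label{eq:conditions}
T\ge2,\qquad p\le f(1),\qquad f(6T)\ge\frac{4p}{DT},\qquad rf(r)\le\frac p{10}\ \text{ for all }r\ge T/2 .
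\end{equation}
The third condition says $DT^2f(6T)\ge400\mu$. Its left side equals $T^2$ if $\lambda=0$, and is at least $7^{-1-1/\lambda}c_\lambda^{1-1/\lambda}$ otherwise. The fourth holds because $r^2f(r)\to0$.

For $w\in[0.2,0.3]$, let $\psi_w$ be the density that spreads mass $1-w$ uniformly on $[T,1.5T]$ and mass $w$ uniformly on $[4T,6T]$. Let $\Psi_w$ be its tail. The instance $\cF_w$ has two cases.
\begin{itemize}
\item With probability $p$, a uniformly random active bidder draws a value from $\psi_w$. The other $d$ share one independent value, uniform on $[0,1]$.
\item Otherwise all active bidders share one value, with sub-probability density
\[
f_w=f-\frac pD\,\psi_w-\frac{pd}D\,\one_{[0,1]}.
\]
\end{itemize}
By \eqref{eq:conditions}, $f_w\ge0$ everywhere, and $f_w\ge2p/(DT)$ on the support of $\psi_w$. Each active bidder has marginal density exactly $f$.

A reserve $r\le T/2$ earns at most $pT/2+\mu<pT\le\ar(T)$. For $r\ge T/2$,
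\[
\ar(r)=pr\Psi_w(r)+\int_r^\infty xf_w(x)\dd x,\qquad\ar'(r)=p\big(\Psi_w(r)-r\psi_w(r)\big)-rf_w(r).
\]
By \eqref{eq:conditions}, the derivative is positive on $(T/2,T)$ and on $(1.5T,4T)$. It is negative on $(T,1.5T)$ and beyond $4T$. So $T$ is the best reserve in $[0,1.5T]$, and $4T$ is the best in $[1.5T,\infty)$. The optimal revenue is at most $1.2pT+\mu\le1.5pT$. The difference
\[
\ar(4T)-\ar(T)=pT(4w-1)-\int_T^{4T}xf_w(x)\dd x
\]
is affine in $w$, with slope $pT(4-1.25/D)\ge3pT$. The integral lies in $[0,pT/100]$, so the difference vanishes at some $w^*\in[0.25,0.26]$. Therefore $\cF_{w^*+\eps}$ and $\cF_{w^*-\eps}$ are separated, with $\eps'=2\eps$.

The first case contributes $O(p\eps^2)$ to their $\chi^2$-divergence. In the second case the densities differ by at most $4p\eps/(DT)$, and only on the support of $\psi_w$, which contributes $O(p\eps^2/D)$. Fact~\ref{fact:twopoint} gives the lower bound $\Omega(\mu^{-1}T\eps^{-2}\ln\delta^{-1})$. This completes the proof of Theorem~\ref{thm:lower}.

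\section{Conclusion and Further Discussion}
\label{sec:conclusion}

For the four standard families, the sample complexity of \textsf{Anonymous Reserve} is now known up to absolute constants at every level of dependence. Two points remain open.

First, the constants in the last row of Table~\ref{tbl:result} depend on $\lambda$. For $d\ge1$, we have not determined how the bound $\eps^{-2}d^{\lambda/(1-\lambda)}$ turns into the regular bound as $\lambda\to1$.

Second, in the regular setting with $1\le d\le n-2$, our algorithm must be given $d$ to attain the corresponding row. We do not know whether it can adapt to an unknown $d$ at only a constant-factor cost.

\begin{thebibliography}{AHNPY19}

\bibitem[AHNPY19]{AHNPY19}
S.~Alaei, J.~Hartline, R.~Niazadeh, E.~Pountourakis, and Y.~Yuan. Optimal auctions vs.\ anonymous pricing. \emph{Games Econ. Behav.}, 118:494--510, 2019.

\bibitem[BLM13]{BLM13}
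S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[CGLW21]{CGLW21}
I.~Caragiannis, N.~Gravin, P.~Lu, and Z.~Wang. Relaxing the independence assumption in sequential posted pricing, prophet inequality, and random bipartite matching. In \emph{WINE}, 2021.

\bibitem[CGM15]{CGM15}
N.~Cesa-Bianchi, C.~Gentile, and Y.~Mansour. Regret minimization for reserve prices in second-price auctions. \emph{IEEE Trans. Inf. Theory}, 61(1):549--564, 2015.

\bibitem[CJLZ25]{CJLZ25}
H.~Chen, Y.~Jin, P.~Lu, and C.~Zhang. The query complexity of uniform pricing. arXiv:2507.12733, 2025.

\bibitem[CR14]{CR14}
R.~Cole and T.~Roughgarden. The sample complexity of revenue maximization. In \emph{STOC}, 2014.

\bibitem[DRY15]{DRY15}
P.~Dhangwatnotai, T.~Roughgarden, and Q.~Yan. Revenue maximization with a single sample. \emph{Games Econ. Behav.}, 91:318--333, 2015.

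\bibitem[FJ25]{FJ25}
Y.~Feng and Y.~Jin. Beyond regularity: Simple versus optimal mechanisms, revisited. In \emph{FOCS}, 2025. arXiv:2411.03583.

\bibitem[GHZ19]{GHZ19}
C.~Guo, Z.~Huang, and X.~Zhang. Settling the sample complexity of single-parameter revenue maximization. In \emph{STOC}, 2019.

\bibitem[GW24]{GW24}
N.~Gravin and Z.~Wang. On robustness to $k$-wise independence of optimal Bayesian mechanisms. arXiv:2409.08547, 2024.

\bibitem[HL22]{HL22}
W.~He and J.~Li. Correlation-robust auction design. \emph{J. Econ. Theory}, 200:105403, 2022.

\bibitem[HMR18]{HMR18}
Z.~Huang, Y.~Mansour, and T.~Roughgarden. Making the most of your samples. \emph{SIAM J. Comput.}, 47(3):651--674, 2018.

\bibitem[JLX23]{JLX23}
Y.~Jin, P.~Lu, and T.~Xiao. Learning reserve prices in second-price auctions. In \emph{ITCS}, 2023. arXiv:1912.10069.

\bibitem[JTWZ26]{JTWZ26}
Y.~Jin, W.~Tang, Y.~Wang, and M.~Zhang. Query-sample tradeoffs for revenue maximization. arXiv:2611.31982, 2026.

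\bibitem[Mas90]{M90}
P.~Massart. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.}, 18(3):1269--1283, 1990.

\bibitem[MP09]{MP09}
A.~Maurer and M.~Pontil. Empirical Bernstein bounds and sample variance penalization. In \emph{COLT}, 2009.

\bibitem[MXZ26]{MXZ26}
L.~Marla, Y.~Xu, and B.~Zhou. Offline learning of reserve prices from censored bids. arXiv:2611.06067, 2026.

\bibitem[Mye81]{M81}
R.~Myerson. Optimal auction design. \emph{Math. Oper. Res.}, 6(1):58--73, 1981.

\bibitem[Tsy09]{T09}
A.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem[Zha21]{Z21}
W.~Zhang. Correlation-robust optimal auctions. arXiv:2105.04697, 2021.

\end{thebibliography}

\appendix

\section{Missing Proofs in Section~\ref{sec:alg}}
\label{app:missing}

\subsection{Proof of Lemma~\ref{lem:uniform}}

We first localize the DKW inequality to a tail.

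\begin{lemma}
\label{lem:tail}
Let $Q$ be the tail of any distribution, and let $\hQ$ be its empirical version from $m$ samples. Fix $x$ and $t>0$, and put $u=t/m$. With probability at least $1-4e^{-t}$,
\[
\sup_{v\ge x}|\hQ(v)-Q(v)|\le3\sqrt{Q(x)\,u}+3u .
\]
\end{lemma}

\begin{proof}
Write $p=Q(x)$ and $\widehat p=\hQ(x)$. Condition on which samples are at least $x$. These $m\widehat p$ samples are independent, with tail $Q/p$ on $[x,\infty)$. By Part~2 of Fact~\ref{fact:conc}, with probability $1-2e^{-t}$ every $v\ge x$ satisfies
\[
|\hQ(v)-Q(v)|\le\sqrt{\widehat p\,u/2}+|\widehat p-p|.
\]
(This is trivial if $\widehat p=0$.) By Part~1, with probability $1-2e^{-t}$ we have $|\widehat p-p|\le\sqrt{2pu}+u$ and $\sqrt{\widehat p}\le\sqrt p+2\sqrt u$. Substituting gives the claim.
\end{proof}

For $k\ge1$ let $x_k=2^{-k}h$, so that $Q_2(x_k)\le Q_1(x_k)\le1/x_k$. Apply Lemma~\ref{lem:tail} to $Q_1$ and $Q_2$ at $x_k$, with $t=L+k-1\le kL$. The total failure probability is at most $8\sum_{k\ge1}e^{-L-k+1}\le13e^{-L}$. Otherwise, on $[x_k,2x_k]$ both errors $|\hQ_i-Q_i|$ are at most $e_k=3\sqrt{k\tau/x_k}+3k\tau$.

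Since $h\tau\le1$, we have $x_ke_k\le6k\,2^{-k/2}\sqrt{h\tau}$. Hence for every $r\le h$,
\[
|\hG(r)-G(r)|\le\max_k2x_ke_k+\sum_kx_ke_k\le18\sqrt{h\tau}\sum_{k\ge1}k\,2^{-k/2}\le150\sqrt{h\tau}.\eqno\square
\]

\subsection{Proof of Lemma~\ref{lem:validate}}

This is an empirical Bernstein argument (cf.\ \cite{MP09}). Condition on the first batch, and fix a candidate $r=r_{a,i}$ with $u=(L+i)/m\le(i+1)\tau$. If $r=0$, its score equals $G(0)=0$ exactly, so assume $r>0$. We have $|g_r|\le r$. Since $xQ_2(x)\le xQ_1(x)\le1$,
\[
\sigma^2:=\E g_r^2\le r^2Q_1(r)+\int_0^r2xQ_2(x)\dd x\le3r .
\]
Apply Part~1 of Fact~\ref{fact:conc} to $g_r$ and to $(g_r/r)^2$. With probability $1-4e^{-L-i}$,
\[
|\overline g-G(r)|\le\sigma\sqrt{2u}+ru\qquad\text{and}\qquad|\overline\sigma-\sigma|\le2r\sqrt u .
\]
Put $w=2\overline\sigma\sqrt u+4ru$. These bounds give $|\overline g-G(r)|\le w\le4\sqrt{ru}+8ru$. So the score $\overline g-w$ lies in $[G(r)-2w,\,G(r)]$.

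This holds for all candidates at once, except with probability $3\cdot4\sum_{i\ge0}e^{-L-i}\le19e^{-L}$. On that event $G(\hr)$ is at least the score of $\hr$, and hence at least $G(r)-2w$ for every candidate $r$. When $(i+1)\tau r\le1$, we have $2w\le24\sqrt{(i+1)\tau r}$. \hfill$\square$

\end{document}
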